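\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\operatorname{cyc}}

\title{The local density threshold of the tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $c>0$ such that every large $n$-vertex $3$-graph with $T$ copies of $K_4^{(3)}$ has a set $U$ of at least $cn$ vertices spanning at most $\frac12\binom{|U|}{3}-cn^2+T/(cn)$ edges. This is best possible up to the value of $c$. It strengthens the recent theorem that the uniform Tur\'an density of the tetrahedron is $1/2$: the threshold is reached exactly at one fixed scale, and above it the number of tetrahedra grows linearly. We also determine the extremal palettes and prove stability theorems for palettes and for hypergraphs.
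\end{abstract}

\section{The combinatorial statement}

How dense can a $3$-uniform hypergraph, or \emph{$3$-graph}, be if it contains no \emph{tetrahedron} $K_4^{(3)}$, that is, no four vertices spanning four edges? This question goes back to Tur\'an~\cite{Tur} and is still open. The limiting density is at least $5/9$ and less than $0.557789$~\cite{JPILY}.

The constructions attaining $5/9$ have large independent sets. Erd\H{o}s and S\'os~\cite{ES} asked what happens when all large vertex sets have to be dense. An $n$-vertex $3$-graph $H$ is \emph{uniformly $(d,\eta)$-dense} if $e_H(U)\ge d\binom{|U|}3-\eta n^3$ for every vertex set $U$. The \emph{uniform Tur\'an density} $\pi_{\mathrm u}(F)$ is the supremum of the $d$ such that arbitrarily large $F$-free uniformly $(d,\eta)$-dense $3$-graphs exist for all $\eta>0$. For the tetrahedron with one edge removed the value is $1/4$~\cite{GKV,RRS}. R\"odl~\cite{Rod} showed in 1986 that $\pi_{\mathrm u}(K_4^{(3)})\ge1/2$. Equality was proved recently by Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KKLLSW} and by Buci\'c~\cite{Buc}. Lin and Zhou~\cite{LZ} then showed that $\pi_{\mathrm u}(K_t^{(3)})=1-1/(t-2)$ for all very large $t$, and for those $t$ they also described the extremal palettes.

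The equality $\pi_{\mathrm u}(K_4^{(3)})=1/2$ is a statement about a limit. It says that for each $\eps>0$, a large tetrahedron-free $3$-graph has a set of at least $c(\eps)n$ vertices with density at most $1/2+\eps$. Here $c(\eps)$ comes from hypergraph regularity and may tend to zero with $\eps$. This leaves open whether, at every fixed scale, some construction does slightly better than R\"odl's. We show that none does once the scale is small enough.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large $n$. Every $n$-vertex $3$-graph $H$ containing $T$ tetrahedra has a set $U$ of at least $cn$ vertices with
\[
 e_H(U)\le\frac12\binom{|U|}{3}-cn^2+\frac{T}{cn}.
\]
\end{thm}

Thus density at least $1/2$ on all sets of at least $cn$ vertices already forces a tetrahedron, and in fact $c^2n^3$ of them. Density at least $1/2+\eps$ on these sets forces $\Omega(\eps n^4)$ tetrahedra, with an absolute implied constant.

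We deduce Theorem~\ref{thm:main} from a stability theorem. To state it, we need a slight extension of R\"odl's construction.

\begin{defn}
A \emph{signed tournament} on $W$ is a map $S:W^2\to\{0,\pm1\}$ which vanishes on the diagonal and has exactly one of $S(u,v),S(v,u)$ nonzero for all $u\ne v$. We write $u\to v$ if $S(u,v)\ne0$. The $3$-graph $R(S)$ consists of the triples $\{u,v,w\}$ with $S(u,v)S(u,w)=-1$.
\end{defn}

The $3$-graph $R(S)$ has no tetrahedron. Indeed, a tetrahedron would span no cyclic triangle, so it would have a source, and the three arcs leaving the source would need pairwise different signs. R\"odl's construction is the case of a transitive tournament with random signs. Throughout, we write
\[
 g_H(U):=e_H(U)-\frac12\binom{|U|}3 .
\]

\begin{thm}\label{thm:stab}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large $n$ and all $\eps\ge1/n$. Let $H$ be an $n$-vertex $3$-graph with at most $\eps n^4$ tetrahedra, and suppose that $g_H(U)\ge-\eps n^3$ whenever $|U|\ge cn$. Then there are a set $W$ of at least $cn$ vertices and a signed tournament $S$ on $W$ with $|H[W]\triangle R(S)|\le\eps n^3/c$.
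\end{thm}

To see that Theorem~\ref{thm:main} is tight, put $b_w(U)=\sum_{v\in U}S(w,v)$ and $Q(U)=\sum_{w\in U}b_w(U)^2$, and let $\cyc(U)$ count the cyclic triangles in $U$. A vertex $w\in U$ with $d_w$ out-neighbours in $U$ is the source of $(d_w^2-b_w(U)^2)/4$ edges inside $U$. Since $\sum_w\binom{d_w}2=\binom{|U|}3-\cyc(U)$ and $\sum_w d_w=\binom{|U|}2$, we get
\begin{equation}\label{eq:identity}
 g_{R(S)}(U)=\frac14\binom{|U|}2-\frac12\cyc(U)-\frac14Q(U).
\end{equation}
In R\"odl's construction, the random matrix $S$ has operator norm $O(\sqrt n)$ with high probability. Then $g_{R(S)}(U)\ge-O(n^2)$ for all $U$, so the term $-cn^2$ has the right order. Now add each missing triple independently with probability $2\eps$. By Markov's and Hoeffding's inequalities, some outcome has $O(\eps n^4)$ tetrahedra and $g_H(U)\ge\eps\binom{|U|}3-O(n^2)$ for all $U$. So the term $T/(cn)$ has the right order too.

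The proof follows the stability method. We first show that nearly extremal palettes are close to R\"odl's, using an inequality from~\cite{Buc}. A single application of regularity then finds a linear-sized set on which $H$ is close to some $R(S)$, with a small but constant error. Finally, we halve this error repeatedly while deleting few vertices in total. All constants implicit in $O(\cdot)$ are absolute.

\section{The palette reduction}

\begin{defn}
A \emph{palette} is a subset $P$ of $C^3$, for a finite nonempty set $C$ of colours, and its \emph{density} is $|P|/|C|^3$. For $p:C^3\to\mathbb R$, let
\[
 t(p)=\EE\prod_{1\le i<j<k\le4}p(x_{ij},x_{ik},x_{jk}),
\]
where the six colours $x_{ij}$ are independent and uniform. We call $P$ \emph{tetrahedron-free} if $t(\mathbf 1_P)=0$.
\end{defn}

Tetrahedron-free palettes have density at most $1/2$~\cite{Buc,KKLLSW}. In Section~\ref{sec:palette} we prove the following refinement, whose last assertion is the analogue for $t=4$ of the characterization in~\cite{LZ}.

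\begin{thm}\label{thm:palette}
Let $\eps\ge0$ and let $P\subseteq C^3$ be tetrahedron-free with density at least $1/2-\eps$. Then there is $s:C\to\{\pm1\}$ such that $P$ differs in $O(\sqrt\eps\,|C|^3)$ triples from
\[
 \{(x,y,z):s(x)\ne s(y)\}\qquad\text{or}\qquad\{(x,y,z):s(y)\ne s(z)\}.
\]
In particular, the tetrahedron-free palettes of density $1/2$ are exactly these palettes with $s$ balanced.
\end{thm}

The rest of this section transfers Theorem~\ref{thm:palette} to hypergraphs, in the following form.

\begin{prop}\label{prop:coarse}
For every $\delta>0$ there is $\eta>0$ such that the following holds for large $n$. If an $n$-vertex $3$-graph $H$ is uniformly $(1/2,\eta)$-dense and has at most $\eta n^4$ tetrahedra, then there are a set $W$ of at least $\eta n$ vertices and a signed tournament $S$ on $W$ with $|H[W]\setminus R(S)|\le\delta|W|^3$.
\end{prop}

Lamaison's palette theorem~\cite{Lam} transfers densities only, so we rerun his argument while tracking two further quantities.

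\subsection{Passing to a system}

A \emph{system} on an ordered index set consists of finite sets $\Omega_{ij}$, with the uniform measure, and functions $p_{ijk}:\Omega_{ij}\times\Omega_{ik}\times\Omega_{jk}\to[0,1]$ for $i<j<k$. Products of these functions are evaluated at independent uniform colours $x_{ij}\in\Omega_{ij}$.

We use the regularity lemma of R\"odl and Schacht~\cite{RS}, in the form given in~\cite[Section~3]{RRS}. For all $\delta_3>0$, $\delta_2:\mathbb N\to(0,1]$ and $k_0$, there is $k_1$ with the following property. Every large $3$-graph $H$ has disjoint vertex sets $V_1,\dots,V_k$ of equal size, covering all but $\delta_3n$ vertices, and a colouring of the pairs between them with $\ell$ colours, such that $k_0\le k\le k_1$, $\ell\le k_1$, and:
\begin{itemize}
\item for all $X\subseteq V_i$ and $Y\subseteq V_j$ with $i\ne j$, each colour appears $|X||Y|/\ell\pm\delta_2(\ell)|V_1|^2$ times between $X$ and $Y$;
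\item all but $\delta_3k^3\ell^3$ triads are regular.
\end{itemize}
A \emph{triad} $G$ is the union of one colour class on each side of a triple of parts. Writing $\mathcal K(\cdot)$ for the set of triangles, $G$ is \emph{regular} if there is $d_G\in[0,1]$ such that $|H\cap\mathcal K(G')|=d_G|\mathcal K(G')|\pm\delta_3|\mathcal K(G)|$ for all subgraphs $G'\subseteq G$.

\begin{lem}\label{lem:reg}
For all $N\ge4$ and $\gamma\in(0,1)$ there is $\rho>0$ such that every large $n$-vertex $3$-graph $H$ has disjoint sets $V_1,\dots,V_N$ of a common size at least $\rho n$, and a system on $[N]$, with the following property. Take any four indices and any family $\mathcal E$ of triples among them, and choose a random vertex from each of the four sets. The probability that all triples in $\mathcal E$ give edges of $H$ is within $\gamma$ of $\EE\prod_{ijk\in\mathcal E}p_{ijk}$.
\end{lem}

\begin{proof}
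Apply the regularity lemma with $k_0=N$, $\delta_2(\ell)=\gamma/(100\ell^6)$ and $\delta_3$ small. At most $\sqrt{\delta_3}k^3$ triples of parts carry more than $\sqrt{\delta_3}\ell^3$ irregular triads, so we can choose $N$ parts containing no such triple. Let $\Omega_{ij}=[\ell]$. Let $p_{ijk}$ equal $d_G$ on each regular triad $G$ and $0$ on the others, and let $h$ be the corresponding function on triples of vertices.

Each triad has at most $2\ell^{-3}|V_1|^3$ triangles. Hence, on each triple of chosen parts,
\[
 \bigl|\EE\,(\mathbf 1_H-h)(u,v,w)f_1(u,v)f_2(u,w)f_3(v,w)\bigr|\le\delta_3+2\sqrt{\delta_3}
\]
for all $\{0,1\}$-valued $f_1,f_2,f_3$, and by linearity for all $[0,1]$-valued ones. Replace $\mathbf 1_H$ by $h$ on one triple of $\mathcal E$ at a time, fixing the fourth vertex. This changes the probability by at most $12\sqrt{\delta_3}\le\gamma/2$. By the graph counting lemma, each colouring of the six pairs has probability $\ell^{-6}\pm6\delta_2(\ell)$, which gives a further error below $\gamma/2$.
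\end{proof}

\subsection{Bounding the number of colours}

The \emph{statistics} of a function $p$ of three colours are
\[
 d(p)=\EE p,\qquad \omega(p)=\EE\,p(x,y,z)\bigl(1-p(x,y,z')\bigr),\qquad
 \omega'(p)=\EE\,p(x,y,z)\bigl(1-p(x',y,z)\bigr).
\]
Each is the mean of a $[0,1]$-valued function of at most four independent colours. The next two lemmas and their proofs follow Lamaison~\cite{Lam}, who treats $d(p)$. Selection lemmas like the first go back to~\cite{RRS0}.

\begin{lem}\label{lem:select}
For every $m$ there is $N$ with the following property. Suppose that sets $B_{ij}^k\subseteq\Omega_{ij}$ of measure at most $1/10$ are given for all distinct $i,j,k\in[N]$ with $i<j$. Then there is an $m$-set $M\subseteq[N]$ such that $\bigcup_{k\in M\setminus\{i,j\}}B_{ij}^k\ne\Omega_{ij}$ for all $i<j$ in $M$.
\end{lem}

\begin{proof}
In a set of $3m+2$ indices, let $i<j$ be the two that leave $m$ indices in each of the three gaps they define. Call the set \emph{good} if the $3m$ corresponding sets $B_{ij}^k$ do not cover $\Omega_{ij}$. Any $6m+2$ indices contain a good set. Indeed, choose $i,j$ leaving $2m$ indices in each gap, and note that some point lies in fewer than $m$ of the $6m$ sets $B_{ij}^k$.

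By Ramsey's theorem there is therefore a large set $J$ all of whose $(3m+2)$-subsets are good. Choose $M\subseteq J$ with at least $m$ elements of $J$ before it, after it, and between any two of its elements. For any $i<j$ in $M$, we can extend $M$ inside $J$ to a good set whose distinguished pair is $i,j$.
\end{proof}

\begin{lem}\label{lem:contract}
For every $\eps>0$ there is $s$ such that for every $m$ there is $N$ with the following property. For every system on $[N]$ there are an $m$-set $M\subseteq[N]$ and a list of $s$ colours from each $\Omega_{ij}$, $i,j\in M$, such that restricting to these lists changes each statistic of each $p_{ijk}$ on $M$ by at most $\eps$.
\end{lem}

\begin{proof}
Let $r=\lceil12/\eps\rceil$, let $b$ be large in terms of $\eps$, and put $s=rb$. In each of $r$ rounds we shrink the index set and choose a batch in $\Omega_{ij}^b$ for every remaining pair $ij$.

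In a given round, define \emph{tests} for a pair $ij$ and a third index $k$ as follows. Take a statistic of the function on $\{i,j,k\}$ and one of its variables ranging over $\Omega_{ij}$. Average each other variable either over its whole range or over a batch from an earlier round. This gives at most $6r^3$ functions $\Omega_{ij}\to[0,1]$. Let $B_{ij}^k$ be the set of batches on which the average of some test differs from its mean by more than $\eps/8$. By Chebyshev's inequality, it has measure at most $1/10$. Lemma~\ref{lem:select} now lets us shrink the index set and choose batches that pass all remaining tests. For large $N$, at least $m$ indices survive all rounds.

Concatenate the batches into lists. A statistic of the restricted function is an average over the assignments of rounds to its variables. All but a fraction $6/r\le\eps/2$ of these assignments use distinct rounds. For such an assignment, replace the batches by the whole ranges, from the latest round to the earliest. Each of the at most four replacements costs at most $\eps/8$.
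\end{proof}

\subsection{Proof of Proposition~\ref{prop:coarse}}

Choose constants, from right to left, so that
\[
 \eta\ll\rho\ll\gamma\ll1/K\ll1/N\ll1/N_1\ll1/N_2\ll1/s\ll\eps,1/m\ll\delta,
\]
and apply Lemma~\ref{lem:reg}. Since $H$ has at most $\eta n^4$ tetrahedra,
\begin{equation}\label{eq:few}
 \EE\,p_{ijk}p_{ijl}p_{ikl}p_{jkl}\le2\gamma\qquad\text{for all }i<j<k<l.
\end{equation}
There are no $N_1$ indices on which always $d(p_{ijk})<1/2-\eps$, since the union of their parts would have density at most $1/2-\eps+\gamma+3/N_1\le1/2-\eps/2$. By Ramsey's theorem, we may pass to $N_1$ indices on which always $d(p_{ijk})\ge1/2-\eps$.

Sample $K$ independent colours from each $\Omega_{ij}$. Round the value at each sampled triple independently to $0$ or $1$, preserving its expectation. By~\eqref{eq:few}, the expected number of choices of four indices and six samples for which all four values equal $1$ is at most $2\gamma N^4K^6<1/2$. By Chebyshev's inequality, the probability that some statistic changes by more than $\eps$ is $O(N^3/(K\eps^2))<1/2$. Fix an outcome in which neither happens.

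Apply Lemma~\ref{lem:contract} to this $\{0,1\}$-valued system, keeping $N_2$ indices. By Ramsey's theorem, there is an $m$-set $M$ of these on which every restricted function is the indicator of the same palette $P\subseteq[s]^3$. This palette is tetrahedron-free and has density at least $1/2-3\eps$. By Theorem~\ref{thm:palette}, one of $\omega(\mathbf 1_P),\omega'(\mathbf 1_P)$ is $O(\sqrt\eps)$. Reversing the order of $M$ if necessary, we conclude that the original functions satisfy $\omega(p_{ijk})=O(\sqrt\eps)$ throughout $M$.

Take $i<j<k<l$ in $M$. In the product $p_{ijk}p_{ijl}p_{ikl}p_{jkl}$, replace the last argument of each of the first three factors by an independent copy. For numbers in $[0,1]$ we have $a_1'a_2'a_3'\le a_1a_2a_3+\sum_q a_q'(1-a_q)$. Therefore
\[
 d(p_{jkl})\,\EE\,p_{ijk}p_{ijl}p_{ikl}\le2\gamma+\omega(p_{ijk})+\omega(p_{ijl})+\omega(p_{ikl}),
\]
and so $\EE\,p_{ijk}p_{ijl}p_{ikl}=O(\sqrt\eps)$.

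Let $W=\bigcup_{i\in M}V_i$, ordered part by part. For $w\in W$, let $G_w$ be the link graph of $w$ on the later vertices of $W$. Say it has $r_w$ vertices, $e_w$ edges and $t_w$ triangles. By the last estimate and Lemma~\ref{lem:reg}, $\sum_wt_w\le\kappa|W|^4$ with $\kappa=O(\sqrt\eps+1/m)$.

As in~\cite{EFPS}, cut $G_w$ along the neighbourhood of a random vertex. If $r_w>0$, the expected size of this cut is
\[
 \frac1{r_w}\Bigl(\sum_v\deg(v)^2-6t_w\Bigr)\ge\frac{4e_w^2}{r_w^2}-\frac{6t_w}{r_w}\ge2e_w-\frac{r_w^2}4-6t_w^{2/3},
\]
where we used $t_w\le r_w^3$. For $v$ later than $w$, let $S(w,v)=\pm1$ record the side of $v$ in a largest cut of $G_w$. Using H\"older's inequality, we obtain
\[
 |H[W]\setminus R(S)|\le\sum_w\Bigl(\frac{r_w^2}4-e_w+6t_w^{2/3}\Bigr)
 \le\frac{|W|^3}{12}-e_H(W)+6\kappa^{2/3}|W|^3.
\]
Since $H$ is uniformly $(1/2,\eta)$-dense, this is at most $\delta|W|^3$. \qed

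\section{Proof of palette stability}\label{sec:palette}

We use the following inequality of Buci\'c~\cite[Section~3.2 and Appendix~A]{Buc}. It is established there, for arbitrary real coefficient arrays, by a computer-checked sum-of-squares identity.

\begin{thm}[Buci\'c]\label{thm:bucic}
Every function $p:C^3\to\mathbb R$ satisfies $4t(p)+3(\operatorname{Var}p)^2-3(\EE p)^4\ge0$.
\end{thm}

We need nothing about the certificate beyond this statement. The idea is to differentiate the inequality in the direction of the constant functions. This removes its quartic part, and what remains can be handled directly.

\subsection{Differentiating the inequality}

We may assume that $\eps$ is small. Let $p=\mathbf 1_P$, $d=\EE p$, $v=d-d^2$ and $f=p-d$. Then
\[
 t(a+f)=a^4+a^2\Sigma_2(f)+a\Sigma_3(f)+\Sigma_4(f)\qquad(a\in\mathbb R),
\]
where $\Sigma_j(f)$ is the sum, over all choices of $j$ of the four faces, of the expected product of $f$ on these faces. By Theorem~\ref{thm:bucic}, the polynomial $\Phi(a)=4t(a+f)+3v^2-3a^4$ is nonnegative. As $t(p)=0$, we have $\Phi(d)=3d^2(1-2d)$. So $d\le1/2$ and $\Phi(d)=O(\eps)$.

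Since $\Phi''=O(1)$ near $d$, Taylor's formula gives $|\Phi'(d)|=O(\sqrt\eps)$. Here $\Phi'(d)=4(d^3+2d\Sigma_2(f)+\Sigma_3(f))$, and both $d$ and $\sqrt v$ equal $1/2+O(\eps)$. Hence $F=f/\sqrt v$, which has mean $0$ and norm $1$, satisfies
\begin{equation}\label{eq:cubic}
 1+2\Sigma_2(F)+\Sigma_3(F)=O(\sqrt\eps).
\end{equation}

\subsection{The cubic part}

Write the orthogonal decomposition
\[
 F(x,y,z)=u_1(x)+u_2(y)+u_3(z)+A(x,y)+B(x,z)+A'(y,z)+D(x,y,z),
\]
where each summand has mean zero in each of its variables. Let $n_1,n_2,n_3,\alpha,\beta,\alpha'$ be the $L^2$-norms of the first six summands. Put $\nu=n_1^2+n_2^2+n_3^2$ and $\rho^2=\alpha^2+\beta^2+\alpha'^2$, so that $\rho^2\le1-\nu$. Any two faces share one colour, and the six pairs of faces give
\[
 2\Sigma_2(F)=2\sum_{i\le j}\langle u_i,u_j\rangle=\nu+\|u_1+u_2+u_3\|^2\ge\nu.
\]

The three faces at a vertex share three colours. A term in the expansion of their product has nonzero mean only if every colour occurring in it occurs in two factors. So either all three shared colours occur, which gives a \emph{triangle term}, or exactly two do, which gives a \emph{path term}. Write $[K,K',K'']=\EE\,K(x,y)K'(x,z)K''(y,z)$ and $[u|K|u']=\EE\,u(x)K(x,y)u'(y)$. Then $\Sigma_3(F)$ is the sum of the following terms.
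\begin{center}
\begin{tabular}{ccl}
\toprule
vertex & triangle term & path terms\\
\midrule
1 & $[A,A,A]$ & $[u_1|A|u_1]+[u_1|A|u_2]+[u_2|A|u_2]$\\
2 & $[B,B,A]$ & $[u_1|B|u_1]+[u_1|B|u_2]+[u_3|A|u_3]$\\
3 & $[A',B,B]$ & $[u_1|A'|u_1]+[u_2|B|u_3]+[u_3|B|u_3]$\\
4 & $[A',A',A']$ & $[u_2|A'|u_2]+[u_2|A'|u_3]+[u_3|A'|u_3]$\\
\bottomrule
\end{tabular}
\end{center}
By Cauchy--Schwarz, each term is bounded in absolute value by the product of the norms of its three entries. So the path terms have total absolute value at most
\[
 \alpha(\nu+n_1n_2)+\alpha'(\nu+n_2n_3)+\beta\bigl(n_1^2+n_3^2+n_2(n_1+n_3)\bigr).
\]
Put $h^2=n_1^2+n_3^2$. Then $n_2(n_1+n_3)\le\sqrt2hn_2\le\nu/\sqrt2$ and $h^2n_2^2\le\nu^2/4$. So the squares of the first two brackets sum to at most $(2+\sqrt2+\frac14)\nu^2$. The third bracket is at most $h^2+\sqrt2hn_2\le\frac75h^2+\frac54n_2^2\le\frac75\nu$. Since $2+\sqrt2+\frac14+\frac{49}{25}<(\frac{12}5)^2$, the path terms total at most $\frac{12}5\nu\sqrt{1-\nu}$ in absolute value.

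Let $\Theta$ be the sum of the triangle terms. Then $|\Theta|\le J$, where
\[
 J=\alpha^3+\alpha'^3+\beta^2(\alpha+\alpha')=(\alpha+\alpha')(\rho^2-\alpha\alpha').
\]
With $q=\alpha\alpha'\le\rho^2/2$, we have
\begin{equation}\label{eq:J}
 J^2=(\rho^2+2q-\beta^2)(\rho^2-q)^2\le\rho^6-2q^2\rho^2-\tfrac14\beta^2\rho^4.
\end{equation}
In particular, $J\le\rho^3\le(1-\nu)^{3/2}$. Moreover,
\[
 (1-\nu)^{3/2}+\tfrac{12}5\nu\sqrt{1-\nu}=\sqrt{1-\nu}\,\bigl(1+\tfrac75\nu\bigr)\le\bigl(1-\tfrac12\nu\bigr)\bigl(1+\tfrac75\nu\bigr)\le1+\tfrac9{10}\nu.
\]
Combining these estimates gives
\[
 1+2\Sigma_2(F)+\Sigma_3(F)\ge\frac\nu{10}+\bigl((1-\nu)^{3/2}-J\bigr)+(\Theta+J).
\]
The three terms on the right are nonnegative, so by~\eqref{eq:cubic} each is $O(\sqrt\eps)$. Hence $J$ and $\rho$ equal $1-O(\sqrt\eps)$, and~\eqref{eq:J} shows that $\beta^2$ and $q^2$ are $O(\sqrt\eps)$. Reversing all triples of $P$ keeps it tetrahedron-free and exchanges $\alpha$ with $\alpha'$. So we may assume that $\alpha^2=1-O(\sqrt\eps)$. Since $\Theta+J\ge[A,A,A]+\alpha^3$, it follows that
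\[
 \|F-A\|^2=O(\sqrt\eps)\qquad\text{and}\qquad[A,A,A]\le-1+O(\sqrt\eps).
\]

Let $\sigma$ be the largest singular value of the kernel $A$. Since $|[A,A,A]|\le\sigma\alpha^2$, we have $\sigma=1-O(\sqrt\eps)$. Write $A(x,y)=\sigma\phi(x)\psi(y)+E(x,y)$, where $\phi,\psi$ are unit singular vectors. Then $\|E\|^2=O(\sqrt\eps)$ and $\EE_x\phi(x)E(x,y)=\EE_yE(x,y)\psi(y)=0$. The terms of $[A,A,A]$ that are linear in $E$ therefore vanish, and
\[
 [A,A,A]=\sigma^3\langle\phi,\psi\rangle+O(\sqrt\eps).
\]
Thus $\|\phi+\psi\|^2=O(\sqrt\eps)$. As $F=2p-1+O(\eps)$ pointwise, we arrive at
\[
 \EE\bigl(1-2p(x,y,z)-\phi(x)\phi(y)\bigr)^2=O(\sqrt\eps).
\]
Let $s$ be the sign of $\phi$, with $s=1$ where $\phi=0$. The square above is at least $1$ whenever $1-2p(x,y,z)\ne s(x)s(y)$. This proves the first assertion of Theorem~\ref{thm:palette}. For $\eps=0$ all error terms vanish, and density $1/2$ forces $s$ to be balanced. \qed

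\section{Proof of the hypergraph bounds}

\subsection{Halving the error}

The next lemma is the main step. It improves a signed tournament by reassigning the few pairs that behave atypically.

\begin{lem}\label{lem:halve}
Let $\lambda>0$ be at most a sufficiently small absolute constant, and let $1/n\le\delta\le\lambda^{16}$. Let $H$ be a $3$-graph and $S$ a signed tournament on an $n$-set $W$. Suppose that
\begin{itemize}
\item $|H\setminus R(S)|\le\delta n^3$;
\item $g_H(U)\ge-\delta n^3$ whenever $|U|\ge n/4$;
\item $H$ has at most $\lambda^{16}\delta n^4$ tetrahedra.
\end{itemize}
Then there are $W'\subseteq W$ with $|W'|\ge(1-O(\lambda))n$ and a signed tournament $S'$ on $W'$ such that $|H[W']\setminus R(S')|\le\frac12\delta|W'|^3$.
\end{lem}

\begin{proof}
Write $R=R(S)$.

\medskip\noindent\emph{Step 1: the signs are quasirandom and the tournament is almost transitive.}
For $|U|\ge n/4$ we have $g_R(U)\ge-2\delta n^3$, so~\eqref{eq:identity} shows that $\cyc(U)$ and $Q(U)$ are $O(\delta n^3)$. Also, $|R\setminus H|=g_R(W)-g_H(W)+|H\setminus R|=O(\delta n^3)$.

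Suppose that $n/4\le|Y|\le3n/4$. Using $b_w(Y)=b_w(W)-b_w(W\setminus Y)$ for $w\notin Y$, we get
\[
 \sum_{w\in W}b_w(Y)^2\le Q(Y)+2Q(W)+2Q(W\setminus Y)=O(\delta n^3).
\]
The indicator of any other set is a sum or difference of the indicators of two such sets. Hence, for every $\phi:W\to\{0,\pm1\}$ and every $Y\subseteq W$,
\begin{equation}\label{eq:quasi}
 \sum_{w\in W}\Bigl(\sum_{x\in W}S(w,x)\phi(x)\Bigr)^2=O(\delta n^3)
 \qquad\text{and}\qquad
 \sum_{w\in W}|b_w(Y)|=O(\sqrt\delta\,n^2).
\end{equation}

Order $W$ by nonincreasing out-degree, and call an arc $u\to v$ \emph{backward} if $v$ precedes $u$. There are $O(\sqrt\delta\,n^2)$ backward arcs. A bound of this kind is due to Fox and Sudakov~\cite{FS}; here is a short proof. Put $k=\sqrt\delta\,n$. Only $O(\sqrt\delta\,n^2)$ arcs lie in more than $k$ cyclic triangles. For any other backward arc $u\to v$, comparing out-degrees shows that fewer than $k$ vertices $x$ satisfy $u\to x\to v$. So $v$ has in-degree less than $k$ in the out-neighbourhood of $u$, and for each $u$ there are at most $2k+1$ such vertices $v$.

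\medskip\noindent\emph{Step 2: cleaning.}
Let $L$ consist of the last $\lceil\lambda n\rceil$ vertices, and put $\mu=\lambda/100$. Call a pair $uv$ \emph{special} if it lies in at least $\mu n$ triples of $R\setminus H$, or if $|\sum_{x\in L}S(u,x)S(v,x)|\ge\mu n$. By Step~1, there are $O(\delta n^2/\lambda^2)$ special pairs. Let $W'$ be the set of $v\notin L$ such that
\begin{itemize}
\item $v$ lies in at most $\delta^{1/4}n$ backward arcs and at most $\sqrt\delta\,n$ special pairs;
\item $v$ lies in at most $\sqrt\delta\,n^2$ triples which are cyclic or belong to $R\setminus H$;
\item $|b_v(L)|\le\mu n$.
\end{itemize}
By Markov's inequality and $\delta\le\lambda^{16}$, we have $|W\setminus W'|=O(\lambda n)$. The signed tournament $S'$ will agree with $S$ on all pairs that are not special. We show that $|H[W']\setminus R(S')|=O(\lambda^2\delta n^3)$, which suffices.

At most $\sqrt\delta\,n\cdot O(\delta n^2/\lambda^2)=O(\lambda^6\delta n^3)$ triples in $W'$ contain two or more special pairs. It remains to treat triples with none or one.

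\medskip\noindent\emph{Step 3: triples with no special pair.}
First discard the cyclic triples $uvw$ for which $|\sum_{x\in L}S(u,x)S(v,x)S(w,x)|\ge\mu n$. Each contains a backward arc, and by~\eqref{eq:quasi} each pair lies in $O(\delta n/\lambda^2)$ of them. So there are $O(\delta^{3/2}n^3/\lambda^2)=O(\lambda^6\delta n^3)$ such triples.

Let $uvw$ be any other triple of $H[W']\setminus R$ with no special pair. All but $3\delta^{1/4}n$ vertices $x\in L$ receive arcs from each of $u,v,w$. For such an $x$ and an arc $u\to v$ of the triple, $uvx\in R$ if and only if $S(u,x)=-S(u,v)$. The other two arcs give similar conditions.

These three conditions are compatible. If the triple is cyclic, they prescribe the signs from three different vertices. If it is transitive, the two arcs leaving its source have the same sign, because $uvw\notin R$, and so they give the same condition. Expand the product of the two or three indicators $(1\pm S(\cdot,x))/2$ and sum over $x\in L$. Each nonconstant term has sum at most $\mu n$ in absolute value. Hence at least
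\[
 \tfrac18(\lambda-7\mu)n-3\delta^{1/4}n\ge\lambda n/10
\]
vertices $x$ satisfy $uvx,uwx,vwx\in R$. For all but $3\mu n$ of them, these three triples are also in $H$. So $uvw$ lies in at least $\lambda n/20$ tetrahedra, and there are only $O(\lambda^{15}\delta n^3)$ such triples.

\medskip\noindent\emph{Step 4: reassigning a pair.}
For distinct $u,v\in W'$, let $T_{uv}$ be the number of tetrahedra containing both. Define $\zeta=\zeta_{uv}>0$ by $\zeta^2n^2=T_{uv}+\sqrt\delta\,n^2$.

\begin{claim}
After changing $S$ on the pair $uv$ alone, we can ensure that only $O(\zeta n)$ edges of $H$ containing $uv$ lie outside $R(S)$.
\end{claim}

Let $N=\{x:uvx\in H\}$. Call a pair $xy\subseteq N$ \emph{blocked} if $uxy,vxy\in R$. A blocked pair yields either a tetrahedron or a triple of $R\setminus H$ containing $u$ or $v$. So there are at most $2\zeta^2n^2$ blocked pairs. Split $N$ into the classes
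\[
 N_{ab}=\{x\in N:S(u,x)=a,\ S(v,x)=b\},\qquad a,b\in\{0,\pm1\}.
\]

If $x\in N_{00}$ and $S(x,u)\ne S(x,v)$, then $uvx\in R(S)$ whatever we do to $uv$. Let $Z$ be the rest of $N_{00}$. An arc $x\to y$ inside $Z$ is blocked if $S(x,y)=-S(x,u)$. By~\eqref{eq:quasi}, there are at least $\frac12\binom{|Z|}2-O(\sqrt\delta\,n^2)$ such arcs. Hence $|Z|=O(\zeta n)$.

Now take two of the other eight classes, $X=N_{ab}$ and $Y=N_{a'b'}$, and suppose that neither $a=a'\ne0$ nor $b=b'\ne0$ holds. We show that $|X||Y|=O(\zeta^2n^2)$. Up to exchanging $u$ with $v$ and $X$ with $Y$, there are three cases.
\begin{enumerate}
\item $a'=-a\ne0$ and $b'=-b\ne0$. Then every pair between $X$ and $Y$ is blocked.
\item $a'=-a\ne0$ and $b=0$. Then $uxy\in R$ and $x\to v$ for all $x\in X$ and $y\in Y$. We may assume that at least $\frac12|X||Y|-\sqrt\delta\,n^2$ arcs go from $X$ to $Y$. Indeed, if $b'=0$ we can exchange the two classes, while if $b'\ne0$ every arc from $Y$ to $X$ forms a cyclic triangle with $v$. An arc $x\to y$ from $X$ to $Y$ is blocked if $S(x,y)=-S(x,v)$. By~\eqref{eq:quasi}, there are at least $\frac14|X||Y|-O(\sqrt\delta\,n^2)$ such arcs.
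\item $b=a'=0$. Then $u\to x\to v\to y\to u$ for all $x\in X$ and $y\in Y$. So each arc between $X$ and $Y$ forms a cyclic triangle with $u$ or $v$, and $|X||Y|\le2\sqrt\delta\,n^2$.
\end{enumerate}

Call one of the eight classes \emph{large} if it has at least $K\zeta n$ elements, where $K$ is a large absolute constant. View $N_{ab}$ as a vertex or an edge of the complete bipartite graph between $\{(u,1),(u,-1)\}$ and $\{(v,1),(v,-1)\}$, according to its nonzero coordinates. We have shown that the large classes intersect pairwise. As this graph has no triangle, they all share a vertex, say $(u,a)$. Set $S(u,v)=-a$ and $S(v,u)=0$. Then $uvx\in R(S)$ for every $x$ in a large class, which proves the claim.

\medskip
Obtain $S'$ by making the change from the claim on all special pairs in $W'$ at once. A triple with exactly one special pair is affected only by the change on that pair. By Cauchy--Schwarz, the number of such triples in $H[W']\setminus R(S')$ is at most
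\[
 \sum_{uv\text{ special}}O\bigl(\delta^{1/4}n+\sqrt{T_{uv}}\bigr)
 =O\Bigl(\frac{\delta^{5/4}n^3}{\lambda^2}+\sqrt{\frac{\delta n^2}{\lambda^2}\cdot\lambda^{16}\delta n^4}\Bigr)
 =O(\lambda^2\delta n^3).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}

Fix a small absolute constant $\delta_0>0$, let $\eta$ be given by Proposition~\ref{prop:coarse} for $\delta_0$, and take $c\ll\eta$. If $\eps>\eta$, the conclusion is trivial. Otherwise $H$ is uniformly $(1/2,\eta)$-dense, since sets of size below $cn$ have $g_H(U)\ge-c^3n^3$. So there are a set $W_0$ of size $m\ge\eta n$ and a signed tournament $S_0$ on it with $|H[W_0]\setminus R(S_0)|\le\delta_0m^3$.

Put $\eps'=\eps/\eta^4\ge1/m$. Then $H$ has at most $\eps'm^4$ tetrahedra, and $g_H(U)\ge-\eps'm^3$ whenever $|U|\ge m/8$. Let
\[
 \delta_r=2^{-r}\delta_0\qquad\text{and}\qquad\lambda_r=(\delta_r+16\eps'/\delta_r)^{1/16}.
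\]
We construct $W_0\supseteq W_1\supseteq\cdots$ and signed tournaments $S_r$ such that
\[
 |W_r|\ge m/2\qquad\text{and}\qquad|H[W_r]\setminus R(S_r)|\le\delta_r|W_r|^3,
\]
stopping as soon as $\delta_r<\eps'/\delta_0$. Before we stop, Lemma~\ref{lem:halve} applies to $H[W_r]$ with parameters $\delta_r$ and $\lambda_r$, and gives $W_{r+1}$ and $S_{r+1}$. Over these steps, $\sum_r\lambda_r$ is bounded by two geometric series whose largest terms are $O(\delta_0^{1/16})$. So we delete $O(\delta_0^{1/16}m)\le m/2$ vertices in total, as required.

The final pair $W,S$ satisfies $|H[W]\setminus R(S)|\le\eps'm^3/\delta_0$. By~\eqref{eq:identity},
\[
 |R(S)\setminus H|=g_{R(S)}(W)-g_H(W)+|H[W]\setminus R(S)|\le m^2/8+\eps'm^3+\eps'm^3/\delta_0.
\]
The sum of these two bounds is at most $\eps n^3/c$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The term $-cn^2$ comes from a one-sided discrepancy estimate. It is proved by the methods of Erd\H{o}s and Spencer~\cite{ESp} and of Bollob\'as and Scott~\cite{BS}, with attention to the size of the set.

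\begin{lem}\label{lem:disc}
For every $K\ge1$ there is $\kappa>0$ such that the following holds for large $n$. If an $n$-vertex $3$-graph $H$ has $g_H(U)\le Kn^2$ for all $U$, then some $U$ with $|U|\ge\kappa n$ has $g_H(U)\le-\kappa n^2$.
\end{lem}

\begin{proof}
Choose $\kappa\ll p\ll1/K$, put $q=p^{3/2}$, and suppose that there is no such $U$. Let $Y$ contain each vertex independently with probability $p$, and let
\[
 h_x=\sum_{\{y,y'\}\subseteq Y\setminus\{x\}}\bigl(\mathbf 1_H(xyy')-\tfrac12\bigr).
\]
We may generate $Y$ by keeping each vertex of a $2p$-random set $Y_0$ with probability $1/2$. Given $Y_0$, the variable $h_x$ is a polynomial of degree two in independent signs, with $\binom{|Y_0\setminus\{x\}|}2$ quadratic coefficients equal to $\pm1/8$. Such a polynomial satisfies $\|h_x\|_4\le3\|h_x\|_2$ by Bonami's inequality~\cite{Bon}, and hence $\|h_x\|_1\ge\|h_x\|_2/9$ by H\"older's inequality. It follows that $\EE|h_x|\ge pn/100$.

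On the other hand, $\sum_x\EE h_x=3p^2g_H(V(H))\le3p^2Kn^2$. Let $X=\{x\notin Y:h_x<0\}$. Since $h_x$ is independent of the event $x\in Y$,
\[
 \EE\sum_{x\in X}h_x=-\frac{1-p}2\sum_x\bigl(\EE|h_x|-\EE h_x\bigr)\le-\frac{pn^2}{400}.
\]

Fix $Y$ with $|Y|\ge\kappa n$, and let $X_a$ contain each element of $X$ independently with probability $a$. Then $\EE g_H(Y\cup X_a)$ is a polynomial in $a$ of degree at most three, with values in $[-\kappa n^2,Kn^2]$ for $a\in[0,1]$. Its coefficients are therefore $O(Kn^2)$. Taking $a=q$ gives
\[
 -\kappa n^2\le g_H(Y)+q\sum_{x\in X}h_x+O(Kq^2n^2).
\]
Now average over $Y$. The event $|Y|<\kappa n$ has exponentially small probability, and $\EE g_H(Y)\le p^3Kn^2$. We obtain $-\kappa\le-p^{5/2}/400+O(Kp^3)+o(1)$, a contradiction.
\end{proof}

To finish, let $c_1$ be the constant in Theorem~\ref{thm:stab}, take $c\ll c_1$, and put $\eps=\max\{1/n,T/n^4\}$. If some $U$ with $|U|\ge c_1n$ has $g_H(U)<-\eps n^3\le-n^2$, we are done. Otherwise, Theorem~\ref{thm:stab} and~\eqref{eq:identity} give a set $W$ with $|W|\ge c_1n$ such that
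\[
 g_H(U)\le n^2/8+\eps n^3/c_1\le2\eps n^3/c_1\qquad\text{for all }U\subseteq W.
\]
If $T\ge n^3$, then $g_H(W)\le2T/(c_1n)\le T/(cn)-cn^2$, so we can take $U=W$. If $T<n^3$, then $\eps=1/n$, and Lemma~\ref{lem:disc} applied to $H[W]$ with $K=2/c_1^3$ gives the required set. \qed

\section{Concluding remarks}

In the terminology of Glebov, Kr\'al' and Volec~\cite{GKV}, the $\delta$-linear density of a $3$-graph is the least density induced by a $\delta$-fraction of its vertices. Theorem~\ref{thm:main}, averaging over subsets, and R\"odl's construction show that the largest asymptotic $\delta$-linear density of a tetrahedron-free $3$-graph is exactly $1/2$ for every $\delta\in(0,c]$. At $\delta=1$ this is Tur\'an's problem, where the value is at least $5/9$. It would be interesting to locate the point at which the value starts to exceed $1/2$. Our $c$ is extremely small, because of the one use of regularity in Proposition~\ref{prop:coarse}.

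The only computer-assisted ingredient above is Theorem~\ref{thm:bucic}, and it is used only to obtain $d\le1/2$ and~\eqref{eq:cubic}. A proof of that inequality by hand would make all our results free of computation.

Finally, our results concern the tetrahedron only. Whether $\pi_{\mathrm u}(K_t^{(3)})=1-1/(t-2)$ remains open for $t\ge5$ below the range of~\cite{LZ}. The case $t=6$ has a second construction of density $3/4$, coming from the Ramsey number $R(3,3)=6$ (see~\cite{LZ}), so the direct analogue of Theorem~\ref{thm:palette} fails there.

\end{document}
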